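# One bilinear form suffices: a short proof of the inference theorems for sketched least squares and PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Zhang and Dobriban proved that sketched least squares and sketched PCA are asymptotically normal, with estimable variances, for fixed data. Their results cover the subsampled randomized Hadamard transform (SRHT) and sparse sign embeddings. We give a short proof under weaker hypotheses. Exact linear equations reduce every estimator to a scalar form $a^\top(S^\top S-I)b$. For both sketches this form is a sum of conditionally independent terms, so Lyapunov's theorem and one variance bound finish the proof.

## 1. Previous results and what is new

Ahfock, Astle and Richardson [1] proved a central limit theorem (CLT) for Hadamard sketches and CountSketch with fixed sketch size. Lee and Ng [7] treated least squares with random data. Zhang, Lee and Dobriban [11] treated least squares with fixed data, for i.i.d. and Haar sketches.

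The strongest results we know for fixed dimension and growing sketch size are those of Wang, Zhang and Dobriban [10]. Their main result consists of two general inference theorems, for least squares and for PCA [10, §2.2], and the verification of their hypotheses for the SRHT and for sparse sign embeddings [10, §§3.1–3.2]. We know of no later or shorter proof. The recent ridge regression theory in [8], for example, assumes i.i.d. sketch rows and excludes these two sketches.

We prove this main result in full, using no lemma of [10]. The simplifications are as follows.

| Step | Proof in [10] | Proof here |
|---|---|---|
| CLTs needed | A scalar and a matrix CLT for each sketch | The scalar CLT only |
| Least squares | Two expansions and compactness of the data | One exact identity |
| PCA | Delta method, Kronecker calculus, compactness of the data | The eigenvector equation |
| SRHT | Dyadic expansion of the Walsh matrix, Hoeffding and union bounds | Parseval's identity and a fourth moment |
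| Sparse embeddings | Martingale CLT for a degenerate U-statistic, with several moment computations | Lyapunov's theorem and the variance of one row |

Several hypotheses also disappear.

- The SRHT may use any Hadamard matrix. The conditions $m/\log^2n\to\infty$ and $\limsup m/n<1$ weaken to $m(1-m/n)\to\infty$.
- SRHT inference on the $i$th eigenpair needs only the $i$th left singular vector to be delocalized.
- Least squares and eigenvalue inference need no bound on the condition number.
- The column sparsity of a sparse embedding need not be $o(\sqrt m)$.

**Credit.** The reduction to quadratic forms is from [10]. So is the idea of conditioning on the SRHT signs and expanding the conditional variance. Conditioning on the support of a sparse embedding, and using its negative correlations, is familiar from sparse Johnson–Lindenstrauss theory [4, 6]. The first-order eigenvector formula is classical [2]. We derive it in relative form, in the spirit of Jirak and Wahl [5].

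Besides textbook limit theorems, the main proof uses only Bonami's inequality [3; 9, §9.1]: a polynomial $P$ of degree at most two in independent uniform signs satisfies
$$\mathbb E P^4\le 81\,(\mathbb E P^2)^2. \tag{1}$$

## 2. Statements

The dimension $p$ is fixed. Everything else may depend on $n$, and $m,n\to\infty$. The data $X\in\mathbb R^{n\times p}$, of rank $p$, and $y\in\mathbb R^n$ are deterministic. Only the sketch $S$ is random.

Write the thin SVD as $X=ULV^\top$, with $L=\operatorname{diag}(\ell_1\ge\dots\ge\ell_p)$ and $\lambda_k=\ell_k^2$. The columns of $U,V$ are $u_k,v_k$, and the rows of $U$ are $U_{j:}$. Let $\beta=(X^\top X)^{-1}X^\top y$ and $\varepsilon=y-X\beta$. Put
$$\tilde X=SX,\qquad \Delta=S^\top S-I_n,\qquad A=U^\top S^\top SU=I_p+U^\top\Delta U .$$
Let $r\to\infty$ be a deterministic rate, written $\sqrt{m/\tau_{m,n}}$ in [10]. We use two hypotheses. In the second, $b\in\mathbb R^n$ is a deterministic unit vector, and $M$ is a deterministic positive definite $p\times p$ matrix with eigenvalues bounded away from $0$ and $\infty$.

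- **(C):** $A\to I_p$ in probability.
- **N$(b,M)$:** for every deterministic sequence of unit vectors $\theta\in\mathbb R^p$,
$$r\,(\theta^\top M\theta)^{-1/2}\,(U\theta)^\top\Delta b\Rightarrow N(0,1).$$

Call $M$ *standard* if $M=I_p+(1+\alpha)ff^\top$, where $f=U^\top b$ and $\alpha\in\{0,1\}$.

### Least squares

The sketch-and-solve and partial sketching estimators, with their variance estimators, are
$$\hat\beta^{\rm s}=(\tilde X^\top\tilde X)^{-1}\tilde X^\top Sy,\qquad \hat\Sigma^{\rm s}=\|Sy-\tilde X\hat\beta^{\rm s}\|^2(\tilde X^\top\tilde X)^{-1},$$
$$\hat\beta^{\rm p}=(\tilde X^\top\tilde X)^{-1}X^\top y,\qquad \hat\Sigma^{\rm p}=\|\tilde X\hat\beta^{\rm p}\|^2(\tilde X^\top\tilde X)^{-1}+(1+\alpha)\hat\beta^{\rm p}\hat\beta^{{\rm p}\top}.$$

**Theorem 1.** *Let $(\hat\beta,\hat\Sigma,w)$ be either $(\hat\beta^{\rm s},\hat\Sigma^{\rm s},\varepsilon)$ or $(\hat\beta^{\rm p},\hat\Sigma^{\rm p},X\beta)$, with $w\ne0$. Put $b=w/\|w\|$, and assume (C) and N$(b,M)$. Then*
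$$r\,\Sigma^{-1/2}(\hat\beta-\beta)\Rightarrow N(0,I_p),\qquad \Sigma=\|w\|^2\,VL^{-1}ML^{-1}V^\top .$$
*Suppose also that $M$ is standard and, for sketch-and-solve, that $b^\top\Delta b=o_P(1)$. Then $\Sigma$ may be replaced by $\hat\Sigma$.*

### PCA

Let $(\hat\lambda_k,\hat v_k)$ be the ordered eigenpairs of $\tilde X^\top\tilde X$, with $\|\hat v_k\|=1$ and $\hat v_k^\top v_k\ge0$. Fix $i$ and a unit vector $c\in\mathbb R^p$. Define $g\in\mathbb R^p$ by
$$g_i=0,\qquad g_k=\frac{\sqrt{\lambda_i\lambda_k}}{\lambda_i-\lambda_k}\,c^\top v_k\quad(k\ne i).$$
Define $\hat g$ in the same way from the sketched eigenpairs.

**Theorem 2.** *Assume (C), N$(u_i,M)$, and $\liminf\lambda_k/\lambda_{k+1}>1$ for all $k<p$. Then*
$$\frac{r\,(\hat\lambda_i-\lambda_i)}{\sqrt{M_{ii}}\;\hat\lambda_i}\Rightarrow N(0,1).$$
*If $\liminf g^\top Mg>0$, then also*
$$\frac{r\,c^\top(\hat v_i-v_i)}{\sqrt{\hat g^\top M\hat g}}\Rightarrow N(0,1).$$

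For standard $M$ we have $M_{ii}=2+\alpha$ and $\hat g^\top M\hat g=\|\hat g\|^2$. Moreover,
$$g^\top Mg=\|g\|^2\ge(\lambda_p/\lambda_1)\big(1-(c^\top v_i)^2\big).$$
So in this case the last hypothesis of Theorem 2 follows from those of [10]: a bounded condition number and $\limsup(c^\top v_i)^2<1$.

### The sketches

Put $\gamma=m/n$.

The **SRHT** is $S=m^{-1/2}BHD$, with $m<n$. Here $H\in\{\pm1\}^{n\times n}$ satisfies $H^\top H=nI_n$. The matrices $B$ and $D$ are diagonal, with Bernoulli$(\gamma)$ entries $B_i$ and uniform signs $d_j$, all independent. As in [10], the data are padded with zero rows if necessary, and $n$ is the padded size. Set $r^2=m/(1-\gamma)$ and $\alpha=1$.

The **sparse sign embedding** (SSE) is the $m\times n$ matrix with entries $\zeta^{-1/2}B_{ij}d_{ij}$. The columns of $(B_{ij})$ are indicators of independent uniform $\zeta$-subsets of $\{1,\dots,m\}$. The $d_{ij}$ are independent uniform signs, independent of $(B_{ij})$. CountSketch is the case $\zeta=1$. Set $r^2=m$ and $\alpha=0$.

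**Theorem 3.** *Let $a,b\in\mathbb R^n$ be deterministic unit vectors and $\rho=a^\top b$. For both sketches, $\mathbb E(r\,a^\top\Delta b)^2\le3$. Moreover,*
$$\frac{r\,a^\top\Delta b}{\sqrt{1+(1+\alpha)\rho^2}}\Rightarrow N(0,1)$$
*under the following hypotheses.*

- *SRHT: $m(1-\gamma)\to\infty$ and $\min(\|a\|_\infty,\|b\|_\infty)\to0$.*
- *SSE: $(1+\sqrt m/\zeta)(\|a\|_4^4+\|b\|_4^4)\to0$.*

**Corollary 4.** *Let $b$ be $\varepsilon/\|\varepsilon\|$, $X\beta/\|X\beta\|$ or $u_i$, according to the estimator. For PCA, assume the eigengap condition of Theorem 2. Assume also:*

- *SRHT: $m(1-\gamma)\to\infty$, and either $\max_j\|U_{j:}\|\to0$ or $\|b\|_\infty\to0$.*
- *SSE: $(1+\sqrt m/\zeta)\big(\sum_j\|U_{j:}\|^4+\|b\|_4^4\big)\to0$.*

*Then the conclusions of Theorems 1 and 2 hold with standard $M$. In particular, for the SRHT,*
$$\sqrt{\frac{m}{3(1-\gamma)}}\;\frac{\hat\lambda_i-\lambda_i}{\hat\lambda_i}\Rightarrow N(0,1).$$

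*Proof.* The moment bound in Theorem 3 gives (C) and $b^\top\Delta b=o_P(1)$. Since $|(U\theta)_j|\le\|U_{j:}\|$, its CLT applies to $a=U\theta$. This gives N$(b,M)$ with standard $M$. ∎

### Why these statements contain those of [10]

We use the following fact here and in Section 3. It holds because characteristic functions converge uniformly on bounded sets.

**(F)** If $Z\Rightarrow N(0,I_d)$ and $O$ is a deterministic sequence of $k\times d$ matrices with orthonormal rows, then $OZ\Rightarrow N(0,I_k)$.

Condition `1-dim` of [10] for the pairs $(U\theta,b)$ is N$(b,M)$. For the pairs $(U\theta,U\theta)$, it gives (C) by polarization. Condition `Sym` is joint asymptotic normality of the entries of $r(A-I)$, with covariance $G$. It gives (C) and, by (F), N$(u_i,M)$ with $M_{kl}=G_{(ik),(il)}$. The eigenvector variance in [10] is then $g^\top Mg$. The primed conditions of [10] make $M$ standard. Thus Theorems 1 and 2 contain the two theorems of [10, §2.2], and Corollary 4 contains the four theorems of [10, §§3.1–3.2].

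Two points in the statements of [10] need care.

1. The proof in [10] also uses $b^\top\Delta b=o_P(1)$ for the residual direction, through its Condition `Bounded`. This cannot be omitted. Appending the row $b^\top$ to $S$ changes neither $A$ nor $U^\top\Delta b$, but adds $\|\varepsilon\|^2$ to the sketched residual sum of squares.
2. The proof in [10] needs a locally continuous choice of eigenvector signs, which our convention provides. The convention stated there makes the first nonzero coordinate positive. It agrees with ours with probability tending to one when the first coordinates of the $v_k$ stay away from zero. It cannot be used in general: for $V=I$, $i=2$ and $c=v_1$, it forces $c^\top(\hat v_2-v_2)\ge0$.

## 3. From the scalar form to the estimators

By (C), we may work on the event that $\eta:=\|A-I\|$ is below any fixed positive constant.

### Proof of Theorem 1

Let $z=U^\top\Delta b$. For fixed $t\neq0$, take $\theta$ proportional to $M^{-1/2}t$ in N$(b,M)$. The Cramér–Wold device then gives $rM^{-1/2}z\Rightarrow N(0,I_p)$.

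Put $R=LV^\top$, so that $X=UR$ and $\tilde X^\top\tilde X=R^\top AR$. Since $U^\top\varepsilon=0$ and $U^\top y=R\beta$,
$$\hat\beta^{\rm s}-\beta=R^{-1}A^{-1}U^\top\Delta\varepsilon,\qquad \hat\beta^{\rm p}-\beta=R^{-1}(A^{-1}-I)R\beta=-R^{-1}A^{-1}U^\top\Delta X\beta .$$
In both cases, with $K=\|w\|R^{-1}M^{1/2}$,
$$rK^{-1}(\hat\beta-\beta)=\pm\big(M^{-1/2}A^{-1}M^{1/2}\big)\,rM^{-1/2}z\Rightarrow N(0,I_p).$$
Since $\Sigma=KK^\top$, the matrix $O=\Sigma^{-1/2}K$ is orthogonal. The first claim follows from (F).

Now let $M$ be standard. The sketched residual is the component of $S\varepsilon$ orthogonal to the range of $SU$. For partial sketching, $\hat\beta^{\rm p}=\|w\|R^{-1}A^{-1}f$. Hence $\hat\Sigma=\|w\|^2R^{-1}\hat MR^{-\top}$, where
$$\hat M^{\rm s}=(1+b^\top\Delta b-z^\top A^{-1}z)A^{-1},\qquad \hat M^{\rm p}=(f^\top A^{-1}f)A^{-1}+(1+\alpha)A^{-1}ff^\top A^{-1}.$$
We have $f=0$ in the first case and $\|f\|=1$ in the second. So $\hat M-M=o_P(1)$ in both.

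Let $Q=\hat\Sigma^{-1/2}\Sigma^{1/2}$. Then $Q^\top Q=OM^{1/2}\hat M^{-1}M^{1/2}O^\top\to I$ in probability. As a product of two positive definite matrices, $Q$ has positive eigenvalues. They lie between its extreme singular values, so they tend to $1$. Thus
$$\|Q-I\|_F^2=\operatorname{tr}Q^\top Q-2\operatorname{tr}Q+p=o_P(1),$$
and Slutsky's lemma finishes the proof. ∎

### Proof of Theorem 2

In the basis $v_1,\dots,v_p$, the matrix $\tilde X^\top\tilde X$ is $LAL$. It lies between $(1-\eta)L^2$ and $(1+\eta)L^2$, so $|\hat\lambda_k/\lambda_k-1|\le\eta$ for all $k$. The eigengap condition gives $\max(\lambda_i,\lambda_k)=O(|\lambda_i-\lambda_k|)$ for $k\ne i$. Hence $g$ is bounded, and
$$\hat\lambda_i-\lambda_k\ \text{ and }\ \hat\lambda_i-\hat\lambda_k\ \text{ are both }\ (\lambda_i-\lambda_k)(1+O(\eta)). \tag{2}$$

Let $e_i$ be the $i$th coordinate vector of $\mathbb R^p$, and put
$$x=V^\top\hat v_i,\qquad h=(A-I)Lx/\ell_i,\qquad z=(A-I)e_i=U^\top\Delta u_i .$$
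The eigenvector equation $LALx=\hat\lambda_ix$ reads
$$(\hat\lambda_i-\lambda_k)\,x_k=\ell_i\ell_k\,h_k\qquad(1\le k\le p). \tag{3}$$
By (2) and (3), both $x_k$ and $\ell_kx_k/\ell_i$ are $O(\|h\|)$ for $k\ne i$. Since $0\le x_i\le1$,
$$(1-x_i)^2\le1-x_i\le1-x_i^2=O(\|h\|^2).$$
Therefore $Lx/\ell_i=e_i+O(\|h\|)$. Multiplying by $A-I$ gives
$$h=z+O(\eta\|h\|). \tag{4}$$

Now $rz=O_P(1)$ by N$(u_i,M)$. So (4) gives $rh=rz+o_P(1)$, and then $r(1-x_i)=o_P(1)$. Use (3), first with $k=i$ and then with $k\ne i$, to get
$$r\,\frac{\hat\lambda_i-\lambda_i}{\hat\lambda_i}=r\,z_i+o_P(1),\qquad r\,c^\top(\hat v_i-v_i)=r\,g^\top z+o_P(1).$$
Apply N$(u_i,M)$ with $\theta=e_i$ and with $\theta=g/\|g\|$.

It remains to replace $g$ by $\hat g$. Since $\|z\|\le\eta$, (4) gives $h=O(\eta)$, and so $\hat v_i-v_i=O(\eta)$. This bound used only the eigengaps, so it holds for every index. Together with (2), it gives $\hat g-g=O(\eta)$. ∎

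## 4. Proof of Theorem 3

We use Lyapunov's theorem in its usual conditional form.

**Lemma 5.** *Suppose that, given a $\sigma$-field $\mathcal F$, the variables $Y_i$ are independent and centered. Let $\sigma>0$ be deterministic and bounded away from zero. If*
$$\sum_i\mathbb E(Y_i^2\mid\mathcal F)=\sigma^2+o_P(1)\quad\text{and}\quad\sum_i\mathbb E|Y_i|^s\to0\ \text{ for some fixed }s>2,$$
*then $\sigma^{-1}\sum_iY_i\Rightarrow N(0,1)$.*

*Proof.* By Markov's inequality, $\sum_i\mathbb E(|Y_i|^s\mid\mathcal F)=o_P(1)$. Every subsequence has a further subsequence along which both $o_P(1)$ terms vanish almost surely. Along it, Lyapunov's theorem applies to the conditional laws, and bounded convergence removes the conditioning. ∎

Put $q=\sum_ja_j^2b_j^2$ and $\omega_{jk}=a_jb_k+a_kb_j$. Expanding gives, for any $Z\in\mathbb R^n$,
$$(a^\top Z)(b^\top Z)=\sum_ja_jb_jZ_j^2+\sum_{j<k}\omega_{jk}Z_jZ_k,\qquad \sum_{j<k}\omega_{jk}^2=1+\rho^2-2q. \tag{5}$$

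### The SRHT: condition on the signs

By symmetry, assume $\|a\|_\infty\le\|b\|_\infty$. Let $x=HDa$, $x'=HDb$ and $\xi_i=(B_i-\gamma)/\sqrt{\gamma(1-\gamma)}$. Since $\sum_ix_ix_i'=n\rho$,
$$r\,a^\top\Delta b=\sum_{i=1}^nY_i,\qquad Y_i=n^{-1/2}\xi_i\,x_ix_i'.$$
Given $D$, the $Y_i$ are independent and centered, with total variance
$$F=F(a,b)=\frac1n\sum_i(x_ix_i')^2.$$
Each row of $HD$ consists of independent uniform signs. So (5) gives
$$\mathbb EF=\mathbb E(x_ix_i')^2=1+2\rho^2-2q\le3.$$
This proves the moment bound. Also $q\le\|a\|_\infty^2\to0$. By (1) and $\mathbb E\xi_i^4\le1/(\gamma(1-\gamma))$,
$$\sum_i\mathbb EY_i^4\le\frac{729}{m(1-\gamma)}\to0 .$$

It remains to show that $\operatorname{Var}F\to0$. Write
$$F=\sum_{j,k,l,t}T_{jklt}\,a_ja_kb_lb_t\,d_jd_kd_ld_t,\qquad T_{jklt}=\frac1n\sum_iH_{ij}H_{ik}H_{il}H_{it}.$$
If two of the four indices coincide, orthogonality makes $T_{jklt}$ vanish unless the other two coincide as well. All such terms are therefore nonrandom. A term with four distinct indices is centered, and is correlated only with the 24 terms having the same index set.

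For fixed $k,l,t$, the vector $(T_{jklt})_j$ is $H^\top/n$ times a vector of signs. So $\sum_jT_{jklt}^2=1$ by Parseval's identity. By Cauchy–Schwarz within each group of 24 terms,
$$\operatorname{Var}F\le24\sum_{k,l,t}a_k^2b_l^2b_t^2\sum_ja_j^2\,T_{jklt}^2\le24\,\|a\|_\infty^2\to0 .$$
Lemma 5 applies with $\sigma^2=1+2\rho^2$. ∎

### The SSE: condition on the support

Apply (5) to each row of $S$. The columns of $S$ have norm one, so the diagonal terms add up to exactly $\rho$. Hence
$$r\,a^\top\Delta b=\sum_{i=1}^mY_i,\qquad Y_i=\frac{\sqrt m}{\zeta}\sum_{j<k}\omega_{jk}B_{ij}B_{ik}\,d_{ij}d_{ik}.$$
Given $(B_{ij})$, the $Y_i$ are independent and centered, with variances
$$W_i=\frac m{\zeta^2}\sum_{j<k}\omega_{jk}^2B_{ij}B_{ik}.$$
Within one row, the $B_{ij}$ are independent Bernoulli variables of mean $\pi=\zeta/m$. Thus $m\,\mathbb EW_i=1+\rho^2-2q\le2$, which proves the moment bound.

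Let $\nu_j=a_j^2+b_j^2$ and $\kappa=\sum_j\nu_j^2$. Then $\omega_{jk}^2\le\nu_j\nu_k$, $\sum_j\nu_j=2$ and $q\le\kappa$. The hypothesis gives $\kappa\to0$ and $\sqrt m\,\kappa/\zeta\to0$.

Two products $B_{ij}B_{ik}$ from the same row have covariance at most $\pi^2$, $\pi^3$ or $0$, according as they share two, one or no columns. Therefore
$$\sum_i\operatorname{Var}W_i\le\frac{m^3}{\zeta^4}\Big[\pi^2\sum_{j<k}\omega_{jk}^4+\pi^3\sum_j\Big(\sum_{k\ne j}\omega_{jk}^2\Big)^2\Big]\le\frac{m\kappa^2}{\zeta^2}+\frac{4\kappa}{\zeta}\to0. \tag{6}$$

This one estimate gives both hypotheses of Lemma 5. For $i\ne i'$,
$$\mathbb EB_{ij}B_{i'j}=\frac{\zeta(\zeta-1)}{m(m-1)}\le\pi^2.$$
The columns are independent, so $\operatorname{Cov}(W_i,W_{i'})\le0$ term by term. Thus (6) gives $\sum_iW_i=1+\rho^2+o_P(1)$. Next, (1) applied conditionally gives
$$\sum_i\mathbb EY_i^4\le81\sum_i\mathbb EW_i^2\le81\Big(\frac4m+\sum_i\operatorname{Var}W_i\Big)\to0.$$
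Lemma 5 applies with $\sigma^2=1+\rho^2$. ∎

This completes the proof of the main result.

## 5. Complements

Nothing above depends on this section. It shows that the same argument gives the matrix CLTs of [10] for these two sketches, and the scalar CLTs for its other three. We do not treat the plug-in variance estimators that [10] adds specifically for i.i.d. sketches and subsampling, or its corollaries for random data.

**Matrix CLTs.** Assume the conditions on $m$ and $U$ in Corollary 4, with $\max_j\|U_{j:}\|\to0$ for the SRHT. Then, for every fixed symmetric $\Phi\ne0$,
$$r\operatorname{tr}\Phi(A-I)\Rightarrow N\big(0,\;2\operatorname{tr}\Phi^2+\alpha(\operatorname{tr}\Phi)^2\big).$$
By Cramér–Wold, these are the matrix CLTs of [10, §§3.1–3.2].

For the SRHT, write $U\Phi U^\top=\sum_{k\le p}\phi_ka^{(k)}a^{(k)\top}$ with orthonormal $a^{(k)}$ in the range of $U$. Add the summands $Y_i$ of the pairs $(a^{(k)},a^{(k)})$ with weights $\phi_k$. The fourth-moment condition persists, and the conditional variance is
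$$\sum_{k,l}\phi_k\phi_lF(a^{(k)},a^{(l)})=(\operatorname{tr}\Phi)^2+2\operatorname{tr}\Phi^2+o_P(1).$$

For the SSE, scale so that $\|\Phi\|=1/p$. Repeat the proof with $\omega_{jk}=2(U\Phi U^\top)_{jk}$ and $\nu_j=2\|U_{j:}\|^2/p$. Again $\omega_{jk}^2\le\nu_j\nu_k$ and $\sum_j\nu_j=2$, while now $\sum_{j<k}\omega_{jk}^2=2\operatorname{tr}\Phi^2+O(\kappa)$.

In each of the next three cases, Lemma 5 applies without conditioning and gives $r\,a^\top\Delta b/\sigma\Rightarrow N(0,1)$.

**I.i.d. entries.** Let $\sqrt mS$ have i.i.d. entries with mean $0$, variance $1$ and absolute moments $\mu_s$. Denote its rows by $Z_i^\top$. Take $r^2=m/\mu_4$ and
$$Y_i=\frac{(a^\top Z_i)(b^\top Z_i)-\rho}{\sqrt{m\mu_4}}.$$
By (5), the total variance is $\sigma^2=[(1+\rho^2-2q)+(\mu_4-1)q]/\mu_4$.

The Marcinkiewicz–Zygmund and Minkowski inequalities give $\mathbb E|a^\top Z_i|^{4+\delta}\le C_\delta\mu_{4+\delta}$ for unit $a$. So the Lyapunov sum with $s=2+\delta/2$ is $O(\mu_{4+\delta}\,m^{-\delta/4}\mu_4^{-1-\delta/4})$. The CLT holds when this tends to zero and $\liminf\sigma>0$. Either alternative hypothesis in [10, §3.4] ensures both.

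**Haar sketches.** Let $\sqrt\gamma S$ be the first $m$ rows of a Haar orthogonal matrix $O$, with $n-m\to\infty$, and take $r^2=m/(1-\gamma)$. Let $P$ be an $n\times2$ orthonormal frame whose span contains $a,b$. Then $OP$ has the law of $Z(Z^\top Z)^{-1/2}$, where $Z$ has independent standard Gaussian rows $Z_i^\top$. With $\Gamma=Z^\top Z/n$,
$$rP^\top\Delta P\overset d=\Gamma^{-1/2}\Big[\sum_it_i(Z_iZ_i^\top-I_2)\Big]\Gamma^{-1/2},\qquad t_i=r\Big(\frac{\mathbf 1_{i\le m}}m-\frac1n\Big).$$
Here $\sum_it_i=0$, $\sum_it_i^2=1$ and $\max_it_i^2\le1/\min(m,n-m)\to0$. The bracket is $O_P(1)$ and $\Gamma\to I_2$ in probability, so the outer factors may be dropped. Lemma 5 and (5) give the CLT with $\sigma^2=1+\rho^2$.

**Uniform subsampling.** Let $S=\gamma^{-1/2}\operatorname{diag}(B_j)$ with independent Bernoulli$(\gamma)$ entries. Take $r^2=m/(1-\gamma)$ and $\sigma^2=nq>0$. Then
$$r\,a^\top\Delta b/\sigma=\sum_j\xi_ja_jb_j/\sqrt q.$$
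The fourth-moment condition holds if $\max_ja_j^2b_j^2/q=o(\gamma(1-\gamma))$. This is the hypothesis of [10, §3.3] when $\gamma$ stays away from $0$ and $1$. Some dependence on $\gamma$ is necessary: if $a=b$ is flat on $k\to\infty$ coordinates and $k\gamma\to1$, the limit is a centered Poisson law.
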